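\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Chp}{\mathbf{Ch}_{pe}}
\newcommand{\Chb}{\mathbf{Ch}_{b}}
\newcommand{\Chf}{\mathbf{Ch}_{fg}}
\newcommand{\HM}{\mathscr{H}^{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
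\newtheorem{propn}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm-main}}
\newtheorem*{introB}{Theorem \ref{thm-global}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}

\title{Morita Cohomology without Local Contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the Morita cohomology of a topological space to be the category of homotopy locally constant sheaves of perfect complexes. Over a field, this holds on all open subsets exactly when the space is cohomologically locally connected and finite-dimensional representations of the fundamental groups are trivial on small loops.
\end{abstract}

\maketitle

\section{Introduction}

Holstein \cite{HolA} introduced the \emph{Morita cohomology} $\HM(X)$ of a space $X$ with coefficients in a commutative ring $k$. It is the dg-category of local systems of perfect complexes on the singular complex of $X$. He showed in \cite{HolB} that it is quasi-equivalent to the dg-category $LC_H(X)$ of homotopy locally constant sheaves of perfect complexes if $X$ has a bounded locally finite good hypercover. Haine, Porta and Teyssier \cite{HPT} later proved such an equivalence whenever $X$ has a basis of weakly contractible open sets.

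In this paper we replace these sufficient conditions by exact ones. For every space there is a monodromy functor $\mu_X\colon LC_H(X)\to\HM(X)$. Consider the following two conditions, the second of which depends on an open set $U\subset X$.
\begin{itemize}
\item[(C)] For all $x\in X$ and all $i$, singular cohomology satisfies \[\colim_{V\ni x}H^i(V,x;k)=0.\]
\item[(S$_U$)] For every $L\in\HM(U)$, every $x\in U$ has a neighbourhood $V\subset U$ such that $\pi_1(V,x)$ acts trivially on $H^*(L_x)$.
\end{itemize}

\begin{introA}
Let $X$ be any topological space and $k$ any nonzero commutative ring. Then $\mu_U$ is a quasi-equivalence for all open $U\subset X$ if and only if {\rm(C)} holds and {\rm(S$_U$)} holds for all $U$. If these conditions fail, there is no equivalence at all between the presheaves of dg-categories $LC_H(-)$ and $\HM(-)$.
\end{introA}

If $k$ is a field or $\Z$, condition (S$_U$) says that homomorphisms $\pi_1(U,x)\to GL_n(k)$ are trivial on small loops. If $X$ is first countable and $k$ is a finitely generated ring, one only has to test homomorphisms to finite groups (Proposition \ref{propn-S}). The conditions hold, for example, on $\prod_{j\ge1}S^j$, which has no weakly contractible open subset. They also hold on a metrizable space that is nowhere semi-locally simply connected.

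For a single space there is a criterion with no local condition in it. We call a ring \emph{regular} if it is Noetherian and all its finitely generated modules have finite projective dimension. We call $k$ \emph{admissible} if it is a module-finite algebra over a regular ring. This includes all algebras essentially of finite type over a field or over $\Z$, and all complete Noetherian local rings.

\begin{introB}
Let $X$ be any topological space and let $k$ be admissible. Then $\mu_X$ is a quasi-equivalence if and only if every representation of the fundamental groupoid on finitely generated $k$-modules comes from a locally constant sheaf, and sheaf and singular cohomology agree with coefficients in every locally constant sheaf of finitely generated $k$-modules.
\end{introB}

In Section \ref{sect-fibers} we find the exact local conditions when perfect complexes are replaced by bounded or by arbitrary complexes. Section \ref{sect-examples} shows that the three answers differ from each other, from (C) and from local contractibility, already for metrizable spaces.

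The proof of Theorem \ref{thm-main} compares stalks of hypersheaves. This first reduces the problem to deciding whether local systems are locally trivial. For perfect complexes we then show that (C) kills every obstruction to local triviality except the monodromy on cohomology.

\begin{rk}
Monodromy equivalences under sufficient conditions are also proved by Polesello and Waschkies \cite{PW} in low categorical degree, by Lurie \cite[Appendix A]{Lurie} for spaces locally of singular shape, and by Chuang, Holstein and Lazarev \cite{CHL} for locally contractible spaces. The theorem of \cite{HPT} allows any presentable category of coefficients, whereas we only consider complexes.

Condition (C) is due to Petersen \cite{Pet}. Extending work of Sella \cite{Sella}, he showed that it implies that sheaf and singular cohomology agree. See \cite{Vol} for the converse and \cite{LV} for related comparisons. We take the method of checking on stalks from \cite{Pet} and \cite{HPT}. Theorem \ref{thm-main} categorifies Petersen's theorem, and Example \ref{eg-acyclic} shows that the categorification is false under (C) alone.
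\end{rk}

\subsection{Set-up}
Throughout, $k$ is a nonzero commutative ring and $X$ is an arbitrary topological space. Neighbourhoods are open and complexes are graded cohomologically. We work in the $\infty$-category of dg-categories over $k$ up to quasi-equivalence, and from now on we drop the prefix ``quasi''. We write $\Ch$ for the dg derived category of $k$, and $\Chb$ and $\Chp$ for the subcategories of cohomologically bounded and of perfect complexes. A \emph{fiber} is a full stable subcategory $\F\subset\Ch$ that is closed under equivalence and contains $k$.

Hypersheaves of complexes on $X$ model the unbounded derived category of sheaves, and their equivalences are detected on stalks. We write $N_X$ for the constant hypersheaf with stalk $N$. Let $LC(X,\F)$ be the dg-category of hypersheaves that are locally equivalent to $N_X$ for some $N\in\F$. Thus $LC_H(X)=LC(X,\Chp)$.

\subsection{Morita cohomology}
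A \emph{local system} is an object of
\[\Loc(X,\F)=\Fun(\Sing X,\F),\]
and $\HM(X)=\Loc(X,\Chp)$. The value of $L$ at $x$ is written $L_x$, and the constant local system with value $N$ is again written $N$. The complex $C^*(X;L)=\RHom(k,L)$ computes singular cohomology with coefficients in $L$. We call $L$ \emph{locally trivial} if every point has a neighbourhood on which $L$ is equivalent to a constant local system.

In \cite{HolA} there is a second definition of Morita cohomology, as the derived global sections $R\Gamma(X,\underline{\Chp})$ of a constant presheaf of dg-categories. This is $LC_H(X)$ for every $X$ (Proposition \ref{propn-rgamma}). So our theorems also say when the two definitions agree.

\begin{rk}
They do not always agree. Let $k$ be a field and $W$ the Warsaw circle. As $W$ is weakly contractible, $\HM(W)\simeq\Chp$. The sheaf $k_W$ has $\Hom(k_W,k_W)=k$ and $\Ext^1(k_W,k_W)=k$, and no object of $\Chp$ has these two properties.
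\end{rk}

\section{Monodromy}

\subsection{Background on descent}\label{sect-background}
We use the following two results, which hold for all topological spaces.
\begin{itemize}
\item If $U_\bullet\to X$ is an open hypercover, then $\hocolim\Sing U_\bullet\to\Sing X$ is a weak equivalence \cite{DI}. Hence $\Loc(-,\F)$ is a hypersheaf of dg-categories, and $U\mapsto\RHom(L|_U,L'|_U)$ is a hypersheaf of complexes for any local systems $L,L'$.
\item The functor $LC(-,\Ch)$ is a hypersheaf, and pullback $LC(X,\Ch)\to LC(X\times[0,1],\Ch)$ is an equivalence \cite[Introduction and Section 1]{HPT}. The same follows for every fiber $\F$, since membership of $\F$ is tested on stalks.
\end{itemize}
In particular the constant sheaf functor $\F\to LC(\Delta^n,\F)$ is an equivalence.

\begin{defn}
The \emph{monodromy functor} is given by pulling back to all singular simplices:
\[
\mu_X\colon LC(X,\F)\to\holim_{\Delta^n\to X}LC(\Delta^n,\F)\simeq\holim_{\Delta^n\to X}\F\simeq\Loc(X,\F).
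\]
\end{defn}

It is natural in $X$. Naturality for the maps to and from a point gives $\mu(N_X)\simeq N$ and $(\mu F)_x\simeq F_x$. Like pullback, $\mu$ preserves exact triangles and commutes with truncation, tensor products and restriction of scalars. For $F\in LC(X,\Ch)$ we write
\[\theta_F\colon R\Gamma(X,F)\to C^*(X;\mu F)\]
for the map that $\mu$ induces on $\RHom(k_X,F)$.

\subsection{Comparison for a general fiber}

\begin{defn}
Let $N\in\Ch$. We say that $X$ is \emph{$N$-clc} if $\colim_{V\ni x}H^*(V,x;N)=0$ for all $x\in X$. Equivalently, $N\to\colim_{V\ni x}C^*(V;N)$ is an equivalence for all $x$.
\end{defn}

Thus (C) says that $X$ is $k$-clc.

\begin{propn}\label{propn-ff}
The functor $\mu_U\colon LC(U,\F)\to\Loc(U,\F)$ is fully faithful for all open $U\subset X$ if and only if $X$ is $N$-clc for all $N\in\F$. In that case its essential image consists of the locally trivial local systems.
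\end{propn}

\begin{proof}
Fix $N$. The maps $\theta_{N_V}\colon R\Gamma(V,N_V)\to C^*(V;N)$ form a map of hypersheaves on $X$ under the constant presheaf $N$. The source has stalk $N$ at every point. So $\theta_{N_V}$ is an equivalence for all $V$ if and only if $X$ is $N$-clc. As $k\in\F$, this shows that the condition is necessary.

Assume the condition, and let $F,G\in LC(U,\F)$. The maps
\[\RHom(F|_V,G|_V)\to\RHom(\mu F|_V,\mu G|_V)\]
form a map of hypersheaves on $U$. It therefore suffices to treat those $V$ on which $F\simeq M_V$ and $G\simeq N_V$. As functors of $M\in\Ch$, both sides are exact and send colimits to limits. For $M=k$ the map is the equivalence $\theta_{N_V}$. Hence it is an equivalence for all $M$.

Every $\mu F$ is locally trivial. Conversely, suppose that $L$ is constant on the members of an open cover of $U$. By descent, $\mu_U$ is the limit of the fully faithful functors $\mu_V$, where $V$ runs through the finite intersections of the cover. Each $L|_V$ lies in the essential image of $\mu_V$. Hence $L$ lies in the essential image of $\mu_U$.
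\end{proof}

\begin{lemma}\label{lemma-class}
Let $a\in H^i(U;N)$ vanish at $x$, and let $L$ be the cocone of the corresponding map of local systems $k\to N[i]$. If $L$ is constant on a path connected neighbourhood $V$ of $x$, then $a|_V=0$.
\end{lemma}

\begin{proof}
Since $a$ vanishes at $x$, the element $1\in k$ lifts to $H^0(L_x)$. Since $L|_V$ is constant, this lift extends to a class in $H^0(V;L)$. Its image in $H^0(V;k)=k$ is $1$. The long exact sequence sends this element to $a|_V$, which is therefore zero.
\end{proof}

\begin{propn}\label{propn-loctriv}
For a fiber $\F$ the following are equivalent.
\begin{enumerate}
\item $\mu_U\colon LC(U,\F)\to\Loc(U,\F)$ is an equivalence for all open $U\subset X$.
\item $\mu_U$ is essentially surjective for all open $U\subset X$.
\item Every object of $\Loc(U,\F)$ is locally trivial, for all open $U\subset X$.
\end{enumerate}
If they hold, then $X$ is locally path connected.
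\end{propn}

\begin{proof}
Clearly (1) implies (2) and (2) implies (3). Assume (3) and let $x\in U$. The local system that is $k$ on the path component of $x$ in $U$ and $0$ elsewhere is constant near $x$. So path components of open sets are open, and $X$ is locally path connected. For $N\in\F$ the local system of Lemma \ref{lemma-class} takes values in $\F$, so that lemma shows that $X$ is $N$-clc. Now (1) follows from Proposition \ref{propn-ff}.
\end{proof}

\subsection{Restriction to perfect complexes}
Over a general ring the cohomology modules of a perfect complex need not be perfect, or even finitely generated. We get around this by forgetting the action of $k$.

\begin{lemma}\label{lemma-clc}
Assume {\rm(C)}. Then $X$ is locally path connected. If $P$ is perfect, then $X$ is $P$-clc and $H^j(P)$-clc for all $j$.
\end{lemma}

\begin{proof}
Let $x\in U$. The function that is $0$ on the path component of $x$ in $U$ and $1$ elsewhere is a class in $H^0(U,x;k)$. It vanishes near $x$, which proves the first claim.

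The functor $N\mapsto\colim_VC^*(V,x;N)$ is exact. It vanishes on $k$, hence on $P$. It only depends on the image of $N$ in the derived category of abelian groups. There every complex is the direct sum of its shifted cohomology groups, so $H^j(P)[-j]$ is a retract of $P$.
\end{proof}

\begin{lemma}\label{lemma-trivialize}
Assume {\rm(C)}, and let $L\in\HM(U)$ and $x\in U$. Then $L$ is constant near $x$ if and only if $\pi_1(V,x)$ acts trivially on $H^*(L_x)$ for some neighbourhood $V\subset U$ of $x$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. By Lemma \ref{lemma-clc} we may take $V$ path connected. Put $P=L_x$. The cohomology local systems of $L|_V$ are constant, with values $H^j(P)$, and only finitely many are nonzero.

For a local system $E$ on $V$ consider the evaluation map
\[e_E\colon\colim_{x\in W\subset V}C^*(W;E)\to E_x.\]
Both sides are exact in $E$. By Lemma \ref{lemma-clc}, $e_E$ is an equivalence when $E$ is constant with value $H^j(P)[-j]$. Induction along the truncations of $L|_V$ shows that $e_L$ is an equivalence.

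As $P$ is compact, the inverse of $e_L$ factors through a map $P\to C^*(W;L)$ for some $W$, which we may take path connected. This is a map of local systems $P\to L|_W$ that is an equivalence at $x$. Hence it is an equivalence at every point of $W$.
\end{proof}

\section{Homotopy locally constant sheaves}

\subsection{The local criterion}
We begin with the second definition of Morita cohomology. The following statement is formal and we do not claim it as new. Compare the study of locally constant objects with perfect values in \cite[Section 7.4]{MW}.

\begin{propn}\label{propn-rgamma}
For every $X$ and $k$, the constant sheaf functor induces an equivalence $\Chp\to\colim_{V\ni x}LC_H(V)$ at each $x\in X$. Hence $R\Gamma(X,\underline{\Chp})\simeq LC_H(X)$.
\end{propn}

\begin{proof}
The functor is essentially surjective by definition. For perfect $P$ and $Q$ we have
\[\colim_V\RHom(P_V,Q_V)\simeq\colim_VR\Gamma(V,(P^\vee\otimes Q)_V)\simeq P^\vee\otimes Q,\]
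so it is fully faithful. The $\infty$-category of dg-categories is compactly generated \cite{TV}, so stalks detect equivalences between hypersheaves of dg-categories. Hence the hypersheaf $LC_H(-)$ is the hypersheafification of the constant presheaf.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
For any topological space $X$ and any nonzero commutative ring $k$ the following are equivalent.
\begin{enumerate}
\item $\mu_U\colon LC_H(U)\to\HM(U)$ is an equivalence for all open $U\subset X$.
\item $\mu_U$ is essentially surjective for all open $U\subset X$.
\item There is some equivalence $LC_H(-)\simeq\HM(-)$ of presheaves of dg-categories over $k$ on $X$.
\item {\rm(C)} holds, and {\rm(S$_U$)} holds for all open $U\subset X$.
\end{enumerate}
If only {\rm(C)} is assumed, then $\mu_X$ is fully faithful. Its essential image consists of those $L$ for which every $x$ has a neighbourhood $V$ with $\pi_1(V,x)$ acting trivially on $H^*(L_x)$. So under {\rm(C)} the functor $\mu_X$ is an equivalence if and only if {\rm(S$_X$)} holds.
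\end{thm}

\begin{proof}
The statements in the last paragraph follow from Proposition \ref{propn-ff} and Lemmas \ref{lemma-clc} and \ref{lemma-trivialize}. Applying them to all open subsets shows that (4) implies (1). Conversely (1) implies (C) by Proposition \ref{propn-ff}, and then it implies every (S$_U$). Conditions (1) and (2) are equivalent by Proposition \ref{propn-loctriv}, and (1) implies (3).

Assume (3). Fix $x$ and put $\mathscr M=\colim_{V\ni x}\HM(V)$. By Proposition \ref{propn-rgamma} there is a $k$-linear equivalence $e\colon\mathscr M\to\Chp$. Let $c\colon\Chp\to\mathscr M$ be the constant functor and $r\colon\mathscr M\to\Chp$ evaluation at $x$, so that $rc\simeq\mathrm{id}$. The $k$-linear endofunctors $ec$ and $re^{-1}$ of $\Chp$ are given by tensoring with their values $A$ and $B$ on $k$. Then $A\otimes B\simeq k$. So $A$ is invertible, and $ec$ and $c$ are equivalences. Essential surjectivity of $c$ says that every perfect local system defined near $x$ is constant near $x$. Now (1) follows from Proposition \ref{propn-loctriv}.
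\end{proof}

The members of a good hypercover need not be small, so the hypothesis of \cite{HolB} is not a local one. Descent combines it with Theorem \ref{thm-main}.

\begin{cor}
Let $U_\bullet\to X$ be a hypercover. Suppose that each $U_n$ is a disjoint union of open subsets of $X$, each homotopy equivalent to a space $Z$ satisfying {\rm(C)} and {\rm(S$_Z$)}. Then $\mu_X\colon LC_H(X)\to\HM(X)$ is an equivalence. In particular this holds if $X$ has any good hypercover.
\end{cor}

\begin{proof}
The transformation $\mu$ is natural. By Section \ref{sect-background} its source and target are homotopy invariant hypersheaves. Apply Theorem \ref{thm-main} to the spaces $Z$ and pass to the limit over $U_\bullet$.
\end{proof}

\subsection{The condition on fundamental groups}
We say that a homomorphism defined on $\pi_1(U,x)$ \emph{kills small loops} if it is trivial on the image of $\pi_1(V,x)$ for some neighbourhood $V\subset U$ of $x$.

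\begin{propn}\label{propn-S}
In each of the following cases, {\rm(S$_U$)} holds if and only if, for all $x\in U$, all the indicated homomorphisms kill small loops.
\begin{enumerate}
\item If $k$ is admissible: the homomorphisms $\pi_1(U,x)\to\Aut_k(M)$ with $M$ a finitely generated $k$-module.
\item If $k$ is a field or $\Z$: the homomorphisms $\pi_1(U,x)\to GL_n(k)$, $n\geq1$.
\item If $X$ is first countable and $k$ is a finitely generated ring: the homomorphisms from $\pi_1(U,x)$ to finite groups.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Let $k$ be finite over the regular ring $A$. Then $k$ is Noetherian, so $H^*(L_x)$ is finitely generated and the condition is sufficient. Conversely, regard a representation $M$ as a local system on $U$ that vanishes on the other path components. As $M$ is perfect over $A$, the local system $L=k\otimes^L_AM$ lies in $\HM(U)$. The representation $H^0(L_x)=k\otimes_AM$ surjects onto $M$. So (S$_U$) implies that $M$ kills small loops.

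(2) For a field this is (1). Let $M$ be a finitely generated abelian group whose torsion subgroup $T$ has exponent $e$. Then $T\cap eM=0$, so $\Aut(M)$ embeds in $\Aut(M/T)\times\Aut(M/eM)$. The second factor is finite, so the product embeds in some $GL_n(\Z)$.

(3) The ring $k$ is admissible and every finite group embeds in some $GL_n(k)$. So the condition is necessary by (1).

For the converse let $\rho\colon\pi_1(U,x)\to\Aut_k(M)$ be as in (1). The group $\Aut_k(M)$ is countable. It is also residually finite: the modules $M/\mathfrak m^nM$, for $\mathfrak m$ a maximal ideal, are finite, and the submodules $\mathfrak m^nM$ have zero intersection. Choose a neighbourhood basis $U\supset V_1\supset V_2\supset\cdots$ at $x$, and let $\Gamma_m$ be the image of $\pi_1(V_m,x)$ under $\rho$.

The sequence $\Gamma_m$ is eventually constant, by the following argument of Cannon and Conner \cite{CC}. If not, pass to a subsequence on which it is strictly decreasing. Choose loops $\gamma_m$ in $V_m$ with $\rho(\gamma_m)\notin\Gamma_{m+1}$. For each $\epsilon\in\{0,1\}^{\N}$ the infinite concatenation $\gamma_1^{\epsilon_1}\gamma_2^{\epsilon_2}\cdots$ is a continuous loop. If $\epsilon$ and $\epsilon'$ first differ at $m$, then the images of the two loops lie in different cosets of $\Gamma_{m+1}$. This contradicts countability.

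If the eventual value of $\Gamma_m$ were nontrivial, it would have nontrivial image in a finite quotient of $\Aut_k(M)$. The resulting homomorphism to a finite group would not kill small loops.
\end{proof}

\subsection{The global criterion}

\begin{thm}\label{thm-global}
Let $X$ be any topological space and let $k$ be admissible. Then $\mu_X\colon LC_H(X)\to\HM(X)$ is an equivalence if and only if the following two conditions hold.
\begin{enumerate}
\item Every functor from the fundamental groupoid of $X$ to finitely generated $k$-modules is isomorphic to $\mu M$ for a locally constant sheaf $M$.
\item For every locally constant sheaf $M$ of finitely generated $k$-modules, $\theta_M$ induces an isomorphism from the sheaf cohomology $H^*(X,M)$ to the singular cohomology $H^*(X;\mu M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be finite over the regular ring $A$. Let $\Chf$ be the fiber of bounded complexes with finitely generated cohomology. Each $M\in\Chf$ has a bounded above resolution by finitely generated free modules. So for $M,N\in\Chf$ we have
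\[R\sHom(M_X,N_X)\simeq\RHom(M,N)_X.\]
This has two consequences. First, every map in $LC(X,\Chf)$ is locally constant, so this category is closed under cones as well as truncations. Second, for $F,G\in LC(X,\Chf)$ the sheaf $R\sHom(F,G)$ is locally constant, and the canonical map from $\mu R\sHom(F,G)$ to the internal hom from $\mu F$ to $\mu G$ is an equivalence at every point. Therefore the map $\RHom(F,G)\to\RHom(\mu F,\mu G)$ is $\theta_{R\sHom(F,G)}$.

Assume (1) and (2). Applying (1) to the functor that is $k$ on one path component and $0$ elsewhere shows that path components are open. Both conditions pass to the components, and both sides of $\mu$ send disjoint unions to products. So we may assume that $X$ is path connected. Then all stalks of a locally constant hypersheaf are equivalent.

Let $E=R\sHom(F,G)$ with $F,G\in LC(X,\Chf)$. It is bounded below, and its cohomology sheaves are as in (2). By induction $\theta$ is an equivalence on each truncation $\tau^{\le n}E$. The complex $\tau^{>n}E$ only contributes in degrees greater than $n$ on either side. So $\theta_E$ is an equivalence, and $\mu$ is fully faithful on $LC(X,\Chf)$. Its essential image is closed under shifts and cones and contains the objects in (1). Hence it is all of $\Loc(X,\Chf)$. Since $\mu$ preserves stalks, it restricts to an equivalence $LC_H(X)\simeq\HM(X)$.

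Conversely, assume that $\mu_X$ is an equivalence. Let $M$ be as in (2). Then $F=k\otimes_A^LM$ lies in $LC_H(X)$, so $\theta_F$ is an equivalence. The unit and the multiplication exhibit $M$ as a retract of $F$ in complexes of sheaves of $A$-modules. As $\theta$ commutes with restriction of scalars, $\theta_M$ is an equivalence. This proves (2).

Now let $R$ be a functor as in (1). The local system $k\otimes^L_AR$ is perfect, hence of the form $\mu F$. So $k\otimes_AR\cong\mu M_0$ with $M_0=H^0(F)$. Let $R'$ be the kernel of $k\otimes_AR\to R$. In the same way $k\otimes_AR'\cong\mu M_1$ for some $M_1$. Thus $R$ is the cokernel of a map $\mu M_1\to\mu M_0$. By (2) in degree zero, applied to $\sHom(M_1,M_0)$, this map comes from a map of sheaves $M_1\to M_0$. Its cokernel is locally constant and has monodromy $R$.
\end{proof}

\begin{rk}
Theorem \ref{thm-main} holds for all rings. We do not know whether admissibility can be weakened to the Noetherian condition in Proposition \ref{propn-S}(1) or in Theorem \ref{thm-global}. It is only used there to prove necessity.
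\end{rk}

\section{Other fibers}\label{sect-fibers}

We say that $X$ \emph{has monodromy for $\F$} if the equivalent conditions of Proposition \ref{propn-loctriv} hold. By condition (3) there, this property passes to smaller fibers. It holds for $\F=\Ch$ if every neighbourhood $U$ of a point contains a neighbourhood $V$ such that $\Sing V\to\Sing U$ is null-homotopic.

\begin{thm}\label{thm-bounded}
The space $X$ has monodromy for $\Chb$ if and only if, for all $x\in U\subset X$ with $U$ open and all $i\geq0$, there is a neighbourhood $V\subset U$ of $x$ such that the maps
\[\pi_1(V,x)\to\pi_1(U,x)\quad\text{and}\quad H_i(V,x;k)\to H_i(U,x;k)\]
are trivial.
\end{thm}

\begin{proof}
Suppose that $X$ has monodromy for $\Chb$. The regular representation $k[\pi_1(U,x)]$ is faithful and locally trivial, which gives the first condition. Embed $H_i(U,x;k)$ in an injective module $N$. This embedding is a class in $H^i(U,x;N)=\Hom_k(H_i(U,x;k),N)$. It vanishes on some $V$ by Proposition \ref{propn-ff}, which gives the second condition.

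Conversely assume both conditions. The case $i=0$ shows that $X$ is locally path connected. For $E$ bounded below, the spectral sequence
\[\Ext^p_k(H_q(V,x;k),E)\Rightarrow H^{p+q}(V,x;E)\]
has finitely many terms in each total degree, and they vanish in the colimit over $V$. So $X$ is $E$-clc.

Let $L\in\Loc(U,\Chb)$. On a small path connected neighbourhood of $x$ its cohomology local systems are constant. We show that $L$ is constant near $x$ by induction on the number of nonzero ones. If there are at least two, then by truncation and induction $L$ is, on some neighbourhood $V$, the cocone of a map $N''\to N'[1]$ between constant bounded local systems. This map is a class in $H^1(V;E)$, where $E=\RHom(N'',N')$ is bounded below. Since $X$ is $E$-clc, the class agrees near $x$ with the constant class given by its value at $x$. So $L$ is constant near $x$.
\end{proof}

For $x\in U$ let $\mathscr P_{U,x}$ be the local system on $U$ whose value at $y$ is the chain complex of the space of paths from $x$ to $y$ in $U$. It is the left Kan extension of $k$ along $\{x\}\to\Sing U$.

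\begin{thm}\label{thm-unbounded}
The space $X$ has monodromy for $\Ch$ if and only if, for all $x\in U\subset X$ with $U$ open, there is a path connected neighbourhood $V\subset U$ of $x$ such that the class of the constant path in $H_0(\Omega_xU;k)$ extends to a class in $H^0(V;\mathscr P_{U,x})$.
\end{thm}

\begin{proof}
If $X$ has monodromy for $\Ch$, then it is locally path connected and $\mathscr P_{U,x}$ is constant near $x$. So the class extends. Conversely, let $s\colon k\to\mathscr P_{U,x}|_V$ be an extension and let $L$ be any local system on $U$. The counit of the Kan extension is a map $\mathscr P_{U,x}\otimes L_x\to L$. Composing it with $s\otimes L_x$ gives a map from the constant local system $L_x$ to $L|_V$ that is the identity at $x$. It is an equivalence since $V$ is path connected.
\end{proof}

Recall that $X$ is $LC^\infty$ if, for all $n$, every neighbourhood $U$ of a point contains a neighbourhood $V$ such that all maps $S^n\to V$ are null-homotopic in $U$.

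\begin{cor}
Let $k=\Z$. Then $X$ has monodromy for $\Chb$ if and only if it is $LC^\infty$. A finite-dimensional metrizable space has monodromy for $\Ch$ if and only if it is an absolute neighbourhood retract.
\end{cor}

\begin{proof}
Consider the inverse system of path connected neighbourhoods of a point. If its homotopy pro-groups vanish below degree $n\geq2$, then its reduced homology pro-groups vanish below degree $n$, and the Hurewicz map is an isomorphism of pro-groups in degree $n$ \cite[II.4]{MS}. So the first claim follows from Theorem \ref{thm-bounded} by induction on $n$.

For finite-dimensional metrizable spaces the following are equivalent \cite[Chapter V]{Hu}: being $LC^\infty$, being an absolute neighbourhood retract, and every neighbourhood of a point containing one that contracts inside it. This gives the second claim.
\end{proof}

\section{Examples}\label{sect-examples}

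We have the implications
\[
\begin{gathered}
\text{locally weakly contractible}\ \Rightarrow\ \text{monodromy for }\Ch\ \Rightarrow\ \text{monodromy for }\Chb\\
\Rightarrow\ \text{monodromy for }\Chp\ \Rightarrow\ \text{(C)}.
\end{gathered}
\]
We show that none of them can be reversed, for any $k$, even among metrizable spaces.

The first three examples are products $X=\prod_{j\geq1}Y_j$ of connected simplicial complexes with the metric topology. Each $Y_j$ has a basis of contractible open sets. So each point of $X$ has a basis of neighbourhoods of the form $W_1\times\dots\times W_m\times\prod_{j>m}Y_j$, with the $W_j$ contractible and $m$ as large as we like. We call these neighbourhoods \emph{basic}.

\begin{eg}[Monodromy for $\Chb$ but not for $\Ch$]
Let $X=\prod_{j\geq1}S^j$. A basic neighbourhood as above is $m$-connected, so Theorem \ref{thm-bounded} applies. In particular $\HM(X)\simeq LC_H(X)$.

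Every nonempty open set contains a slice $S^j$ for all large $j$, and this slice is a retract of $X$. So no open set is weakly contractible, and $X$ has no good hypercover. The fundamental classes of the spheres define a class in $H^0(X;\prod_jk[j])$ that vanishes at every point but on no nonempty open set. By Lemma \ref{lemma-class} some unbounded local system on $X$ is not locally trivial.
\end{eg}

\begin{eg}[Condition (C) without monodromy for $\Chp$]\label{eg-acyclic}
Let $Y$ have the homotopy type of the homotopy fiber of Quillen's map $BA_5\to BA_5^+$. Then $Y$ is acyclic and $\pi=\pi_1(Y)$ surjects onto $A_5$. The space $BA_5^+$ is simply connected with finite reduced homology groups, so all homotopy groups of $Y$ are finite. Put $X=Y^{\N}$. (Similar products appear in \cite{CoCo}.)

A minimal Kan complex $K$ modelling $Y$ has finitely many simplices in each degree. Hence $K^{\N}$ is the filtered union of the finite powers $K^{\mathcal Q}$, where $\mathcal Q$ runs through the finite partitions of $\N$. So $K^{\N}\simeq\Sing X$ is acyclic. Thus all basic neighbourhoods are acyclic, and $X$ is $N$-clc for every $N$.

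Taking the limit along a free ultrafilter gives a homomorphism
\[\pi_1(X)=\pi^{\N}\to\pi\to A_5\subset GL_5(k).\]
It is nontrivial on every $\prod_{j>m}\pi$, so (S$_X$) fails. Thus $\mu_X$ is fully faithful but not essentially surjective, although sheaf and singular cohomology agree on all open subsets and for all constant coefficients.
\end{eg}

\begin{eg}[Monodromy for $\Chp$ but not for $\Chb$]
Let $H$ be Higman's group \cite{Hig}. It is finitely presented, has an element $v$ of infinite order, and has no nontrivial finite quotient. Embed $H$ in an algebraically closed group $G$, so that every finite system of equations with coefficients in $G$ that is solvable in a larger group is solvable in $G$. Let $Y$ be a $K(G,1)$ and put $X=Y^{\N}$. Basic neighbourhoods have the weak homotopy type $K(G^{\N},1)$ and their fundamental groups inject into $\pi_1(X)$. So $X$ is nowhere semi-locally simply connected, and it does not have monodromy for $\Chb$.

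A group is \emph{mitotic} if for each finitely generated subgroup $B$ it has elements $s,d$ with $b^d=b\,b^s$ and $[b',b^s]=1$ for all $b,b'\in B$. Algebraically closed groups are mitotic, and mitotic groups are acyclic \cite[Section 4]{BDH}. Choosing $s$ and $d$ coordinatewise shows that $G^{\N}$ is mitotic. So (C) holds.

To verify (S$_U$) we show that every homomorphism $\rho$ from $G^{\N}$ to the group of homotopy automorphisms of a perfect complex $P$ is trivial. First restrict $\rho$ to the diagonal copy of $H$. Represent $P$ by a bounded complex of finitely generated projective modules. This complex, chain maps representing the generators of $H$ and their inverses, and homotopies for the finitely many relations are all defined over a finitely generated subring $k_0\subset k$. So $\rho|_H$ factors through the units of $\Lambda=H^0\End(P_0)$ for a perfect $k_0$-complex $P_0$. These units embed in $\Aut_{k_0}(\Lambda)$, which is residually finite as in the proof of Proposition \ref{propn-S}. Hence $\rho|_H$ is trivial.

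For $g\in G$ write $g=(gt)t^{-1}$ in the free product $G*\langle t\rangle$. Both factors have infinite order, so they become conjugate to $v$ after two HNN extensions. Hence $g$ is a product of two conjugates of $v$ in $G$ itself. It follows that the diagonal element $v$ normally generates $G^{\N}$, so $\rho$ is trivial. By Theorem \ref{thm-main}, $X$ has monodromy for $\Chp$.
\end{eg}

\begin{eg}[Monodromy for $\Ch$ without local contractibility]
We use a tower that is familiar in shape theory from the examples of Kahn \cite{Kahn} and Taylor \cite{Tay}. For suitable $n$ and $M=S^n\cup_3e^{n+1}$, Adams \cite[Theorem 1.7]{Adams} constructed a map $\alpha\colon\Sigma^4M\to M$ that induces an isomorphism on reduced complex $K$-theory, which is nonzero. Take $\alpha$ pointed and cellular, and put
\[Y_j=\Sigma^{4j+1}M,\qquad f_j=\Sigma^{4j+1}\alpha\colon Y_{j+1}\to Y_j\qquad(j\geq0).\]
Every composite of the $f_j$ is essential.

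We claim that every local system on $Y_j$ becomes constant on $Y_{j+1}$. A local system on $Y_j$ with value $N$ is classified by a pointed map from $\Sigma^{4j}M$ to the identity component of the mapping space $\Omega^\infty\RHom(N,N)$. After subtracting the identity, this is a map $\tilde C_*(\Sigma^{4j}M;\Z)\to\RHom(N,N)$ in the derived category of $\Z$. The map $\Sigma^{4j}\alpha$ induces zero on reduced chains there, since $\Hom(\Z/3[4],\Z/3)=0$. This proves the claim.

Let $T$ be the union of the unreduced mapping cylinders of the $f_j$, and let $h\colon T\to[0,\infty)$ be the height function, with $h^{-1}(j)=Y_j$. Let $X=T\cup\{\infty\}$ be the one-point compactification, a compact metrizable space. The sets $X_m=h^{-1}[m,\infty)\cup\{\infty\}$ form a basis of closed neighbourhoods of $\infty$.

The inclusion $Y_m\subset X_m$ is a weak equivalence. To see this, let $g\colon(D^d,S^{d-1})\to(X_m,Y_m)$ be a map. Triangulate the open set $g^{-1}(T)$ so that $S^{d-1}$ is a subcomplex and $hg$ varies by at most $1$ on each simplex. Apply cellular approximation skeleton by skeleton, keeping each simplex inside the smallest subcomplex $h^{-1}[a,b]$, $a,b\in\Z$, that contains its image. The homotopy changes heights by at most $3$. So it extends continuously to $D^d$ by the constant homotopy on $g^{-1}(\infty)$, and it keeps $S^{d-1}$ in $Y_m$. For large $r$, the $d$-skeleton of $h^{-1}[r,\infty)$ lies in the ray through the base points. So the new map lands in the union of $h^{-1}[m,r]$ with the arc from the base point of $Y_r$ to $\infty$. This union deformation retracts onto $Y_m$, as required.

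The inclusions $X_{m+1}\subset X_m$ are therefore weakly equivalent to the maps $f_m$. So every local system defined near $\infty$ is constant near $\infty$. All other points have bases of contractible neighbourhoods. By Proposition \ref{propn-loctriv}, $X$ has monodromy for $\Ch$. But there is no neighbourhood $V$ of $\infty$ for which $\Sing V\to\Sing X$ is null-homotopic.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{CC} J.~W. Cannon and G.~R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem{CHL} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, arXiv:1802.02549.

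\bibitem{CoCo} G.~R. Conner and S.~M. Corson, \emph{On the first homology of Peano continua}, arXiv:1509.07055.

\bibitem{DI} D.~Dugger and D.~C. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004), 667--689.

\bibitem{HPT} P.~J. Haine, M.~Porta and J.-B. Teyssier, \emph{The homotopy-invariance of constructible sheaves}, Homology Homotopy Appl. 25 (2023), no.~2, 97--128.

\bibitem{Hig} G.~Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. 26 (1951), 61--64.

\bibitem{HolA} J.~V.~S. Holstein, \emph{Morita cohomology}, arXiv:1404.1327.

\bibitem{HolB} J.~V.~S. Holstein, \emph{Morita cohomology and homotopy locally constant sheaves}, arXiv:1404.1326.

\bibitem{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem{Kahn} D.~S. Kahn, \emph{An example in \v Cech cohomology}, Proc. Amer. Math. Soc. 16 (1965), 584.

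\bibitem{LV} M.~Land and M.~Volpe, \emph{Homology manifolds via six functor formalisms}, arXiv:2607.00236.

\bibitem{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MS} S.~Marde\v si\'c and J.~Segal, \emph{Shape theory}, North-Holland, 1982.

\bibitem{MW} L.~Martini and S.~Wolf, \emph{Presentability and topoi in internal higher category theory}, arXiv:2209.05103.

\bibitem{Pet} D.~Petersen, \emph{A remark on singular cohomology and sheaf cohomology}, arXiv:2102.06927.

\bibitem{PW} P.~Polesello and I.~Waschkies, \emph{Higher monodromy}, Homology Homotopy Appl. 7 (2005), no.~1, 109--150.

\bibitem{Sella} Y.~Sella, \emph{Comparison of sheaf cohomology and singular cohomology}, arXiv:1602.06674.

\bibitem{Tay} J.~L. Taylor, \emph{A counterexample in shape theory}, Bull. Amer. Math. Soc. 81 (1975), 629--632.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 387--444.

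\bibitem{Vol} P.~Vollmuth, \emph{On the interaction between singular and sheaf cohomology}, slides of a talk, May 2024.

\end{thebibliography}

\end{document}
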